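\documentclass[a4paper,11pt]{amsart}

\usepackage{a4wide,amsmath,amsfonts,amssymb,amsthm}
\usepackage[hyperfootnotes=false]{hyperref}
\allowdisplaybreaks[2]
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cN}{\mathcal{N}}

\title[Singular mean-field Volterra equations with H\"older coefficients]{Sharp well-posedness and propagation of chaos for singular mean-field stochastic Volterra equations with H\"older coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Strong well-posedness is proved for mean-field stochastic Volterra equations which have both a kernel singularity of order $\alpha\in[0,1/2)$ and a $\xi$-H\"older continuous diffusion coefficient, for all $\xi\geq 1/(2-2\alpha)$. The endpoint is new even without mean-field interaction and confirms a conjecture of Huber. For fractional kernels, the exponents for which well-posedness holds are characterized completely. In the whole range, propagation of chaos is obtained in the supremum norm, with rates which are optimal in dimension one.
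\end{abstract}

\maketitle

\section{Introduction}

A large population of weakly interacting particles with memory is described, in the limit, by a mean-field stochastic Volterra equation (mean-field SVE)
\begin{equation}\label{eq:MF}
X_t=X_0+\int_0^tK_\mu(s,t)\mu(s,X_s,\mathcal L(X_s))\dd s+\int_0^tK_\sigma(s,t)\sigma(s,X_s)\dd B_s,\quad t\in[0,T],
\end{equation}
where $B$ is a Brownian motion and $\mathcal L(X_s)$ is the law of $X_s$. Models of branching populations and of rough volatility call for two irregular features at once: a singular kernel, such as $(t-s)^{-\alpha}$, and a degenerate diffusion coefficient which is only H\"older continuous, such as $|x|^\xi$.

Pr\"omel and Scheffels~\cite{PS23} proved well-posedness and pointwise propagation of chaos when only one of these features is present. They treat singular kernels with Lipschitz coefficients, see also \cite{LG23}, and H\"older diffusion coefficients with differentiable kernels, see also \cite{JLZ24}. Weak solutions and stability are studied in \cite{BP26a,BP26b}. We are not aware of a uniqueness theorem, or of a rate of propagation of chaos, which allows for both features.

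More is known for ordinary SVEs with kernel $(t-s)^{-\alpha}$, $\alpha\in(0,1/2)$. Mytnik and Salisbury~\cite{MS15} proved pathwise uniqueness for $\xi$-H\"older continuous $\sigma$ if
\begin{equation*}
\xi>\xi_*:=\frac1{2(1-\alpha)},
\end{equation*}
and \cite{PS25} extended this to time-dependent coefficients and a class of state-dependent drifts. Very recently, pathwise uniqueness was shown to fail for $\xi=1/2$ in \cite{Hub26a,Neu26}, and below $\xi_*$ by Xiong and Zheng~\cite{XZ26} and by Huber~\cite{Hub26b}. These works leave the case $\xi=\xi_*$ open. Uniqueness in that case is conjectured in \cite[Section~1.3]{Hub26b}.

The first result of this paper is that \eqref{eq:MF} is strongly well-posed for every $\xi\ge\xi_*$, every Lipschitz drift and every integrable initial value. The kernels need not be equal or of convolution type. For $K_\sigma(s,t)=(t-s)^{-\alpha}$ and $K_\mu(s,t)=(t-s)^{-\beta}$, well-posedness holds for all coefficients of H\"older order $\xi<1$ if and only if
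\begin{equation*}
\xi\ge\xi_*\qquad\text{and}\qquad\beta\le\alpha.
\end{equation*}
The necessity of the first condition is taken from \cite{Gir62,XZ26}. The necessity of the second comes from a new counterexample, which exploits the dependence on the law.

The second result is propagation of chaos in the same range. The pointwise rate $N^{-1/2}$, found in \cite{PS23} for differentiable kernels in dimension one, persists up to and including $\xi=\xi_*$. We also move the supremum over time inside the expectation. The resulting rates change their form at the moment of order $(1-2\alpha\xi)/(1-2\alpha)$, and a one-dimensional example attains all of them.

The positive results rest on one $L^1$-estimate, Proposition~\ref{prop:L1}. Its proof borrows three ideas: averaging over scales from Yamada and Watanabe~\cite{YW71}; a convexity inequality from the deterministic theory of Volterra equations, cf.\ \cite{CN81,GLS90,Zac08} and, for a related use of smooth approximating kernels, \cite[Section~3]{Hub26b}; and the principle of \cite{MPS06,MS15} that a difference of two solutions is more regular near its zeros. The new ingredient is Lemma~\ref{lem:zero}, a form of this principle with no loss in the exponent. The fixed point and coupling arguments follow \cite{Szn91,PS23}.

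\medskip
\noindent\textbf{Organization of the paper:} The results are stated in Section~\ref{sec:main}. Section~\ref{sec:SVE} develops the $L^1$-theory of ordinary SVEs. Well-posedness, propagation of chaos and the optimality of the rates are proved in Sections~\ref{sec:wp}, \ref{sec:poc} and~\ref{sec:rate}, respectively.

\section{Main results: sharp well-posedness and pathwise propagation of chaos}\label{sec:main}

Fix $T>0$ and $d,m\in\N$. We work on a stochastic basis $(\Omega,\mathcal F,(\mathcal F_t),\P)$ with the usual conditions, carrying an $m$-dimensional Brownian motion $B$ and an $\mathcal F_0$-measurable, $\R^d$-valued initial value $X_0$. The set $\mathcal P_1(\R^d)$ of probability measures with finite first moment carries the Wasserstein distance $W_1$. We write $\|f\|_t:=\sup_{s\le t}|f(s)|$ and $(f*g)(t):=\int_0^tf(t-s)g(s)\dd s$, and $\lesssim$ denotes an inequality up to a constant depending only on the fixed data. Let $L_\gamma(t):=\pi^{-1}\sin(\pi\gamma)t^{\gamma-1}$ for $\gamma\in(0,1)$, and let $L_0$ be the Dirac measure at $0$, so that $L_\gamma*t^{-\gamma}=1$.

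A \textit{solution} of \eqref{eq:MF} is a continuous adapted process $X$ with $\sup_{t\le T}\E|X_t|<\infty$ which satisfies \eqref{eq:MF} almost surely for each $t$. The equation is \textit{well-posed} if it has exactly one solution on the given basis, up to indistinguishability.

\subsection{Well-posedness}

Throughout, $\alpha\in[0,\frac12)$, $H:=\frac12-\alpha$ and $\xi_*:=\frac1{2(1-\alpha)}\in[\frac12,1)$.

\begin{assumption}\label{ass:K}
There is a positive, non-increasing, log-convex function $K\in C^2((0,\infty))$ with $K(t)\lesssim t^{-\alpha}$ on $(0,1]$ such that, for $0\le s<t\le T$,
\begin{align*}
K_\mu(s,t)&=a_\mu(s)K(t-s)+\int_s^tK(t-u)c_\mu(s,u)\dd u,\\
K_\sigma(s,t)&=a_\sigma(s)\Big(K(t-s)+\int_s^tK(t-u)c_\sigma(s,u)\dd u\Big).
\end{align*}
Here all functions are real-valued and measurable, and:
\begin{enumerate}
\item[(i)] $a_\mu,a_\sigma$ are bounded, and $|c_\mu(s,u)|\lesssim(u-s)^{\nu-1}$ for some $\nu>0$;
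\item[(ii)] $c_\sigma(s,u)=c_0(u)+\int_s^uc_1(r,u)\dd r$, where $v(u):=|c_0(u)|+\int_0^u|c_1(r,u)|\dd r$ is bounded. If $K\equiv1$, it suffices that $v$ is integrable.
\end{enumerate}
\end{assumption}

\begin{remark}\label{rem:K}
Assumption~\ref{ass:K} covers the following kernels.

(a) $K_\mu(s,t)=K_\sigma(s,t)=K(t-s)$, with $K\not\equiv0$ completely monotone and $K(t)\lesssim t^{-\alpha}$ on $(0,1]$.

(b) $K_\mu(s,t)=(t-s)^{-\beta}g_\mu(s,t)$ and $K_\sigma(s,t)=(t-s)^{-\alpha}g_\sigma(s,t)$, where $\beta\le\alpha$, $g_\mu\in C^1$, $g_\sigma\in C^2$, and $g_\sigma$ has no zero on the diagonal. Indeed, with $K(t)=t^{-\alpha}$ and
\begin{equation*}
G(s,u):=(u-s)^{\alpha-\beta}\int_0^1L_\alpha(1-x)x^{-\beta}g(s,s+x(u-s))\dd x,
\end{equation*}
the identity $L_\alpha*K=1$ gives $(t-s)^{-\beta}g(s,t)=G(s,s)K(t-s)+\int_s^tK(t-u)\partial_2G(s,u)\dd u$. If $\beta=\alpha$, then $G$ is as smooth as $g$ and $G(s,s)=g(s,s)$.

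(c) All kernels of \cite[Assumption~2.7]{PS23}, with $\alpha=0$ and $K\equiv1$. Take $a_\mu(s)=K_\mu(s,s)$, $c_\mu=\partial_2K_\mu$, $a_\sigma(s)=K_\sigma(s,s)$ and $c_\sigma(s,u)=\partial_2K_\sigma(s,u)/a_\sigma(s)$. The bounds assumed there make $1/a_\sigma$ Lipschitz continuous and give $v(u)\lesssim1+\int_0^u|\partial_{21}K_\sigma(r,u)|\dd r$, which is integrable.

The kernels $\tilde K(t-s)$ of \cite[Assumption~2.8]{PS23} are covered if $\tilde K(0)\neq0$ and $\tilde K'$ is absolutely continuous. We do not treat all $\tilde K\in C^1$. Some restriction is necessary, because uniqueness fails for $\tilde K(t)=t$, $\mu=0$, $\sigma(x)=|x|^\xi$ with $\xi\in(0,1)$, and $X_0=0$, see \cite{GLMNS17}.
\end{remark}

\begin{assumption}\label{ass:C}
Let $\xi\in(0,1)$. The functions $\mu\colon[0,T]\times\R^d\times\mathcal P_1(\R^d)\to\R^d$ and $\sigma\colon[0,T]\times\R^d\to\R^{d\times m}$ are measurable, $\mu(\cdot,0,\delta_0)$ and $\sigma(\cdot,0)$ are bounded, and, uniformly in all variables:
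\begin{enumerate}
\item[(i)] $|\mu(t,x,\rho)-\mu(t,\tilde x,\tilde\rho)|\lesssim|x-\tilde x|+W_1(\rho,\tilde\rho)$;
\item[(ii)] the $j$-th row of $\sigma(t,x)$ has the form $\sigma_j(t,x_j)$, and $|\sigma_j(t,y)-\sigma_j(t,\tilde y)|\lesssim|y-\tilde y|^\xi+|y-\tilde y|$.
\end{enumerate}
\end{assumption}

For $d=1$, which is the H\"older setting of \cite{PS23}, the condition on the form of the rows is void.

\begin{theorem}\label{thm:wp}
Let Assumptions~\ref{ass:K} and~\ref{ass:C} hold with $\xi\ge\xi_*$, and let $X_0\in L^1$. Then \eqref{eq:MF} is well-posed, and its solution is adapted to the augmented filtration of $(X_0,B)$. If $X_0\in L^p$ for some $p\ge1$, then $\E\|X\|_T^p<\infty$.
\end{theorem}

Taking $K_\mu(s,t)=K_\sigma(s,t)=(t-s)^{-\alpha}$, $\xi=\xi_*$ and $\mu$ independent of the law proves the endpoint conjecture of \cite{Hub26b}. For fractional kernels, the range of exponents in Theorem~\ref{thm:wp} is the largest possible.

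\begin{theorem}\label{thm:iff}
Let $d=m=1$, $\xi\in(0,1)$, $K_\sigma(s,t)=(t-s)^{-\alpha}$ and $K_\mu(s,t)=(t-s)^{-\beta}$ with $\beta<1$. The following are equivalent:
\begin{enumerate}
\item[(i)] equation \eqref{eq:MF} is well-posed on every stochastic basis, for all $X_0\in L^1$ and all coefficients satisfying Assumption~\ref{ass:C} with exponent $\xi$;
\item[(ii)] $\xi\ge\xi_*$ and $\beta\le\alpha$.
\end{enumerate}
If $\xi\ge\xi_*$ and $\beta>\alpha$, there can even be two solutions with different laws.
\end{theorem}

\begin{remark}
Two further hypotheses of Theorem~\ref{thm:wp} are justified by known examples. Uniqueness can fail if $\sigma$ also depends on the law in a $W_1$-Lipschitz way, already for constant kernels \cite[Theorem~2.3]{BNP26}. It can also fail at $\xi=\xi_*$ if $K$ exceeds $t^{-\alpha}$ by a sufficiently large power of $\log(1/t)$ \cite[Corollary~10.7]{Hub26b}. We do not determine the borderline on this logarithmic scale.
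\end{remark}

\subsection{Propagation of chaos}

Let $(X_0^i)_{i\in\N}$ be i.i.d.\ and $\mathcal F_0$-measurable, and let $(B^i)_{i\in\N}$ be such that each $(B^1,\dots,B^N)$ is an $Nm$-dimensional $(\mathcal F_t)$-Brownian motion. Consider the particle system
\begin{equation}\label{eq:PS}
X^{N,i}_t=X_0^i+\int_0^tK_\mu(s,t)\mu(s,X_s^{N,i},\rho^N_s)\dd s+\int_0^tK_\sigma(s,t)\sigma(s,X_s^{N,i})\dd B^i_s,\quad 1\le i\le N,
\end{equation}
where $\rho_s^N:=\frac1N\sum_{j=1}^N\delta_{X_s^{N,j}}$. Let $\bar X^i$ solve \eqref{eq:MF} with data $(X_0^i,B^i)$, and put $\rho_t:=\mathcal L(\bar X^1_t)$. The rates are expressed through
\begin{equation*}
q:=\frac{1-2\alpha\xi}{1-2\alpha},\qquad
\varepsilon_N:=\begin{cases}N^{-1/2},&d=1,\\N^{-1/2}\log(1+N),&d=2,\\N^{-1/d},&d\ge3,\end{cases}\qquad
\Gamma_r(\varepsilon):=\begin{cases}\varepsilon^{r/q},&r<q,\\\varepsilon\log(2/\varepsilon),&r=q,\\\varepsilon,&r>q.\end{cases}
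\end{equation*}
For $\xi\in[\xi_*,1)$ we have $1\le q\le1/(1-\alpha)<2$.

\begin{theorem}[Pathwise propagation of chaos]\label{thm:poc}
Let Assumptions~\ref{ass:K} and~\ref{ass:C} hold with $\xi\ge\xi_*$, and let $X_0^1\in L^p$ for some $p>2$. Then \eqref{eq:PS} is well-posed and, uniformly in $N$,
\begin{equation}\label{eq:pointwise}
\max_{i\le N}\sup_{t\le T}\E|X_t^{N,i}-\bar X_t^i|+\sup_{t\le T}\E[W_1(\rho^N_t,\rho_t)]\lesssim\varepsilon_N.
\end{equation}
Moreover, for every $r\in[1,p]$,
\begin{equation}\label{eq:pathwise}
\max_{i\le N}\E\Big[\sup_{t\le T}|X_t^{N,i}-\bar X_t^i|^r\Big]\lesssim\Gamma_r(\varepsilon_N).
\end{equation}
\end{theorem}

In dimension one, none of these rates can be improved. In particular, the order $N^{-r/2}$, familiar from Lipschitz coefficients, is false in \eqref{eq:pathwise} for every $r\geq1$.

\begin{theorem}\label{thm:rate}
Let $d=m=1$, $\xi\in[\xi_*,1)$, $K_\mu(s,t)=K_\sigma(s,t)=(t-s)^{-\alpha}$ and $\sigma(t,x)=(x^+)^\xi$. There are a bounded drift satisfying Assumption~\ref{ass:C} and a compactly supported initial law such that, for every $r\ge1$ and all large $N$,
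\begin{equation*}
\E|X_T^{N,1}-\bar X_T^1|\gtrsim N^{-1/2}\qquad\text{and}\qquad\E\|X^{N,1}-\bar X^1\|_T^r\gtrsim\Gamma_r(N^{-1/2}).
\end{equation*}
\end{theorem}

\section{On the $L^1$-stability of ordinary stochastic Volterra equations}\label{sec:SVE}

In this section Assumption~\ref{ass:K} is in force and $\xi\in[\xi_*,1)$. All integrands are progressively measurable. We set $K:=0$ on $(-\infty,0]$. If $k$ vanishes on $(-\infty,0]$ and is non-negative and non-increasing on $(0,\infty)$, then the inequality $(a-b)^j\le a^j-b^j$ for $a\ge b\ge0$ gives
\begin{equation}\label{eq:shift}
\int_\R|k(x+y)-k(x)|^j\dd x\le2\int_0^yk(x)^j\dd x,\qquad y>0,\ j=1,2.
\end{equation}
We begin with a maximal inequality of standard type, in which we keep track of the length of the memory.

\begin{lemma}\label{lem:max}
Let $P>1/H$, $h\in(0,T]$ and $\Theta:=\E\int_0^T|\vartheta_s|^P\dd s<\infty$. Then the process $V^h_t:=\int_{(t-h)^+}^tK(t-s)\vartheta_s\dd B_s$ has a continuous version, and $\E\|V^h\|_T^P\lesssim h^{HP-1}\Theta$.
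\end{lemma}

\begin{proof}
By approximation we may take $\vartheta$ bounded. Put $k:=K\1_{(0,h]}$ and $V_t:=\int_0^Tk(t-s)\vartheta_s\dd B_s$ for $t\in\R$. By \eqref{eq:shift} and Kolmogorov's criterion, $V$ has a continuous version. The Burkholder--Davis--Gundy inequality, Young's convolution inequality and \eqref{eq:shift} yield
\begin{equation*}
\E\|V\|_{L^P(\R)}^P\lesssim h^{HP}\Theta,\qquad\E\|V_{\cdot+y}-V\|_{L^P(\R)}^P\lesssim y^{HP}\Theta.
\end{equation*}
For $\gamma\in(1/P,H)$, the embedding $W^{\gamma,P}(\R)\subset L^\infty(\R)$, applied to $t\mapsto V_{ht}$, gives
\begin{equation*}
\sup_t|V_t|^P\lesssim h^{-1}\|V\|^P_{L^P(\R)}+h^{\gamma P-1}\int_0^hy^{-1-\gamma P}\|V_{\cdot+y}-V\|^P_{L^P(\R)}\dd y.
\end{equation*}
Taking expectations completes the proof.
\end{proof}

The next three statements concern the real-valued processes
\begin{equation*}
S_t=\int_0^tg_s\dd s+\int_0^t\vartheta_s\dd B_s,\qquad Z_t=\int_0^tK(t-s)\dd S_s,\qquad U_t=\int_0^tK(t+\epsilon-s)\dd S_s,
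\end{equation*}
where $\epsilon\in(0,1]$. We assume that, for some $\Lambda\ge1$ and $\eta\in[0,2^{-5}]$,
\begin{equation}\label{eq:hyp}
\E[g_s^2]\le\Lambda\quad\text{and}\quad|\vartheta_s|^2\le\Lambda\min\{1,|Z_s|^{2\xi_*}+\eta\},\qquad s\in[0,T].
\end{equation}
If $K\equiv1$, the first condition may be replaced by $\E\int_0^T|g_s|\dd s<\infty$. The spatial scale which belongs to $\epsilon$ is $\delta:=\epsilon^{1-\alpha}$. It satisfies $\delta^{2\xi_*}=\epsilon$.

\begin{lemma}\label{lem:convex}
Let $e_\epsilon(s):=\delta^{-1}K(\epsilon)\E[\1_{\{|U_s|\le\delta\}}|\vartheta_s|^2]$. Then, for $t\le T$,
\begin{equation*}
\E|U_t|\le\delta+\int_0^tK(t-s)\big(\E|g_s|+e_\epsilon(s)\big)\dd s,\qquad
\E|S_t|\le\frac\delta{K(T+1)}+\int_0^t\big(\E|g_s|+e_\epsilon(s)\big)\dd s.
\end{equation*}
\end{lemma}

\begin{proof}
Let $k:=K(\cdot+\epsilon)\in C^2([0,T])$. We first recall why its resolvent of the first kind is non-negative and non-increasing, cf.\ \cite{CN81,GLS90}. Let $\ell\in C^1([0,T])$ solve the linear Volterra equation $k(0)\ell=-k'/k(0)+(-k')*\ell$. Its Neumann series shows $\ell\ge0$. Put $\mathsf Lf:=f/k(0)+\ell*f$. The equation says $(\mathsf Lk)'=0$, so $\mathsf Lk=1$. It can also be written as $k'/k(0)+\ell(0)k+\ell'*k=0$. Dividing this by $k(t)$ and differentiating, we find
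\begin{equation*}
\frac{k(0)}{k(t)}\ell'(t)=-\frac{(\log k)''(t)}{k(0)}+\int_0^t\frac{k(t-s)}{k(t)}\big[(\log k)'(t)-(\log k)'(t-s)\big]\ell'(s)\dd s.
\end{equation*}
By log-convexity, the free term is non-positive and the kernel is non-negative. Hence $\ell'\le0$, and for continuous $f$,
\begin{equation*}
\mathsf Df(t):=(\ell*f)'(t)=\ell(t)f(t)+\int_0^t|\ell'(s)|\big(f(t)-f(t-s)\big)\dd s.
\end{equation*}

Choose $\phi\in C^2(\R)$ with $\phi(0)=0$, $\phi(x)\ge|x|-\delta$, $|\phi'|\le1$ and $0\le\phi''\le2\delta^{-1}\1_{[-\delta,\delta]}$. Since $\phi'(x)(x-y)\ge\phi(x)-\phi(y)$, the last display gives $\phi'(f)\mathsf Df\ge\mathsf D(\phi\circ f)$.

By the stochastic Fubini theorem, $\mathsf LU=S$. Thus $U$ is a semimartingale with $\mathrm dU_t=k(0)(\mathrm dS_t-\mathsf DU(t)\dd t)$. By It\^o's formula, $F(t):=\E[\phi(U_t)]$ is absolutely continuous and
\begin{equation*}
(\mathsf LF)'(t)=F'(t)/k(0)+\mathsf DF(t)\le\E|g_t|+e_\epsilon(t)\quad\text{for a.e.\ }t.
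\end{equation*}
From $k*\mathsf LF=1*F$ and $\mathsf LF(0)=0$ we get $F=k*(\mathsf LF)'$. As $0\le k\le K$, the first claim follows. For the second, use $\E|S_t|\le\E[\mathsf L|U|(t)]\le\mathsf LF(t)+\delta\,\mathsf L1(t)$ and $\mathsf L1\le\mathsf Lk/k(T)=1/k(T)$.
\end{proof}

To control $e_\epsilon$ we must bound $Z_t$ on the event that $U_t$ is small. A direct estimate of $Z_t-U_t$ gives only the order $\epsilon^H$. The next lemma gives the order $\delta=\epsilon^{H+1/2}$.

\begin{lemma}\label{lem:zero}
If $\eta\le\epsilon$, then $\E[\1_{\{|U_t|\le\delta\}}Z_t^2]\le C\delta^2$ for all $t\le T$, where $C$ depends only on $\Lambda,K,\alpha,T$.
\end{lemma}

\begin{proof}
For $K\equiv1$ we have $U=Z$ and there is nothing to prove. So we may use \eqref{eq:hyp} as stated.

\textit{Step 1:} For every $\kappa>0$ there is $C_\kappa<\infty$ such that, for every continuous local martingale $\cN$ starting at $0$ and \emph{every} event $A$,
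\begin{equation}\label{eq:self}
\E[\1_A\cN_t^2]\le C_\kappa+\kappa\,\E\big[\1_A\langle\cN\rangle_t^{1/\xi_*}\big].
\end{equation}
To see this, we use the exponential inequality $\P(|\cN_t|\ge x,\langle\cN\rangle_t\le y)\le2e^{-x^2/(2y)}$ on each of the events $\{2^n\le|\cN_t|<2^{n+1}\}$ and obtain
\begin{equation*}
\E\big[(\cN_t^2-\kappa\langle\cN\rangle_t^{1/\xi_*})^+\big]\le1+2\sum_{n\ge0}4^{n+1}\exp\Big(-\frac{4^n}{2(4^{n+1}/\kappa)^{\xi_*}}\Big)=:C_\kappa.
\end{equation*}
The series converges because $\xi_*<1$.

\textit{Step 2:} Fix $t$ and put $r_u:=t+\epsilon-u$ for $u\in[0,t]$. Fix also $s\in[0,t]$ and write $r:=r_s$. Then
\begin{equation*}
Z_s-U_t=\int_0^t\Delta(u)\dd S_u,\qquad\Delta(u):=K(s-u)-K(s-u+r).
\end{equation*}
We claim that
\begin{equation}\label{eq:Delta}
\int_0^t|\Delta(u)|\dd u\lesssim r^{1-\alpha},\qquad\int_0^t\Delta(u)^2r_u\dd u\lesssim r^{2-2\alpha}.
\end{equation}
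The first bound follows from \eqref{eq:shift}. For the second, let $x:=s-u$, so that $r_u=x+r$. By \eqref{eq:shift}, the region $x\le r$ contributes at most $4r\int_0^rK^2\lesssim r^{2-2\alpha}$. For $x>r$, the convexity of $K$ gives $|\Delta(u)|\le r|K'(x)|$ and $x|K'(x)|\le2K(x/2)\le2K(r/2)$. So this region contributes at most
\begin{equation*}
2r^2\int_r^\infty xK'(x)^2\dd x\le4r^2K(r/2)K(r)\lesssim r^{2-2\alpha}.
\end{equation*}

\textit{Step 3:} Define
\begin{equation*}
A:=\{|U_t|\le\delta\},\qquad Y_u:=r_u^{\alpha-1}|Z_u|,\qquad G:=\sup_{u\le t}\E[\1_AY_u^2].
\end{equation*}
Then $G<\infty$, by \eqref{eq:hyp} and $r_u\ge\epsilon$. As $2\xi_*(1-\alpha)=1$ and $\eta\le r_u$, we have $|\vartheta_u|^2\le\Lambda r_u(Y_u^{2\xi_*}+1)$. Hence the martingale $\cN:=r^{\alpha-1}\int_0^\cdot\Delta(u)\vartheta_u\dd B_u$ satisfies
\begin{equation*}
\langle\cN\rangle_t\le\int_0^t(Y_u^{2\xi_*}+1)\,\pi(\mathrm du),\qquad\pi(\mathrm du):=\Lambda r^{2\alpha-2}\Delta(u)^2r_u\dd u.
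\end{equation*}
The measure $\pi$ is deterministic and, by \eqref{eq:Delta}, its mass is bounded uniformly in $s,t,\epsilon$. Jensen's inequality therefore yields $\E[\1_A\langle\cN\rangle_t^{1/\xi_*}]\le C_1(G+1)$. On $A$ we have
\begin{equation*}
Y_s\le1+r^{\alpha-1}\int_0^t|\Delta(u)||g_u|\dd u+|\cN_t|.
\end{equation*}
The middle term is bounded in $L^2$, by Minkowski's inequality and \eqref{eq:Delta}. With \eqref{eq:self} we arrive at
\begin{equation*}
\E[\1_AY_s^2]\le C_2+3C_\kappa+3\kappa C_1(G+1),
\end{equation*}
where $C_1,C_2$ depend only on $\Lambda,K,\alpha,T$. We choose $\kappa=1/(6C_1)$ and take the supremum over $s$ to get $G\le2C_2+6C_\kappa+1$. Since $Y_t=|Z_t|/\delta$, the lemma follows.
\end{proof}

Let $\omega(\eta):=|\log\eta|^{-(1-\xi_*)/2}$ for $\eta>0$, and $\omega(0):=0$.

\begin{proposition}\label{prop:L1}
Under \eqref{eq:hyp} there is a constant $C_\Lambda$, depending only on $\Lambda,K,\alpha,T$, such that for $t\le T$
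\begin{equation*}
\E|Z_t|\le\int_0^tK(t-s)\E|g_s|\dd s+C_\Lambda\omega(\eta),\qquad\E|S_t|\le\int_0^t\E|g_s|\dd s+C_\Lambda\omega(\eta).
\end{equation*}
\end{proposition}

\begin{proof}
In this proof, implicit constants may depend on $\Lambda$. Let $n\in\N$ satisfy $\eta\le2^{-5n}$. For $n<j\le2n$ we use the scale $\delta=2^{-j}$, that is, $\epsilon=\epsilon_j:=2^{-j/(1-\alpha)}\in[2^{-4n},2^{-n}]$. Fix $s$, let $A_j$ be the corresponding event $\{|U_s|\le2^{-j}\}$, and put $y_j:=2^j|Z_s|$. Since $\delta^{-1}K(\epsilon)\lesssim\epsilon^{-1}=\delta^{-2\xi_*}$, we have
\begin{equation*}
e_{\epsilon_j}(s)\lesssim\E[\1_{A_j}y_j^{2\xi_*}]+2^{-n}.
\end{equation*}
For $y\ge0$ and $R\ge1$, distinguishing the cases $y\le1$, $1<y\le R$ and $y>R$ shows
\begin{equation*}
y^{2\xi_*}\le R^{2\xi_*-2}y^2+R^3\min\{y,1/y\}.
\end{equation*}
Now $\E[\1_{A_j}y_j^2]\lesssim1$ by Lemma~\ref{lem:zero}, while $\sum_j\min\{y_j,1/y_j\}\le4$ pointwise. With $R=n^{1/4}$ we obtain, uniformly in $s$,
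\begin{equation*}
\frac1n\sum_{j=n+1}^{2n}e_{\epsilon_j}(s)\lesssim R^{2\xi_*-2}+\frac{R^3}n+2^{-n}\lesssim n^{-(1-\xi_*)/2}.
\end{equation*}
Furthermore, at each of these scales $\E|Z_t-U_t|\lesssim\epsilon_j^H\le2^{-nH}$ by \eqref{eq:shift}. Averaging the inequalities of Lemma~\ref{lem:convex} over $j$ thus gives both claims with an error of order $n^{-(1-\xi_*)/2}$. We take $n$ maximal if $\eta>0$, and let $n\to\infty$ if $\eta=0$.
\end{proof}

We now pass to the kernels $K_\mu,K_\sigma$. Call an integrand \textit{admissible} if it is dominated by a continuous adapted process. For admissible $b$ and $\theta$, with values in $\R$ and $\R^{1\times m}$, put
\begin{equation*}
I(b,\theta)_t:=\int_0^tK_\mu(s,t)b_s\dd s+\int_0^tK_\sigma(s,t)\theta_s\dd B_s,\qquad M_t:=\int_0^ta_\sigma(s)\theta_s\dd B_s.
\end{equation*}
The stochastic Fubini theorem and integration by parts give
\begin{equation}\label{eq:rep}
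\begin{split}
I(b,\theta)_t&=\int_0^tK(t-u)(g_u\dd u+\mathrm dM_u),\\
g_u&:=a_\mu(u)b_u+\int_0^uc_\mu(s,u)b_s\dd s+c_0(u)M_u+\int_0^uc_1(s,u)M_s\dd s.
\end{split}
\end{equation}
The last two terms of $g_u$ are together at most $v(u)\|M\|_u$ in modulus. Moreover, $K*v$ is bounded and $|K_\mu(s,t)|\lesssim(t-s)^{-\alpha}$. So Lemma~\ref{lem:max} with $h=T$ and localization show that $I(b,\theta)$ has a continuous version and that, for $P>1/H$ and stopping times $\tau\le T$,
\begin{equation}\label{eq:max}
\E\|I(b,\theta)\|_\tau^P\lesssim\E\int_0^\tau(|b_s|^P+|\theta_s|^P)\dd s.
\end{equation}

\begin{lemma}\label{lem:stab}
Let $Z=I(b,\theta)$ with admissible $b,\theta$.
\begin{enumerate}
\item[(i)] If $|b|\le\Lambda$ and $|\theta|^2\le\Lambda\min\{1,|Z|^{2\xi_*}+\eta\}$ with $\eta\in[0,2^{-5}]$, then
\begin{equation}\label{eq:stab}
\E|Z_t|+\E|M_t|\le C\int_0^t(t-s)^{-\alpha}\E|b_s|\dd s+C_\Lambda\omega(\eta),\qquad t\le T.
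\end{equation}
Here $C$ depends only on the data of Assumption~\ref{ass:K}, and $C_\Lambda$ in addition on $\Lambda$.
\item[(ii)] If $|\theta|\lesssim|Z|^\xi+|Z|$, then \eqref{eq:stab} holds without its last term.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Proposition~\ref{prop:L1} applies to \eqref{eq:rep}, with $\vartheta=a_\sigma\theta$ and a larger $\Lambda$. As $\E|M_u|$ is non-decreasing in $u$,
\begin{equation}\label{eq:g}
\E|g_u|\lesssim\E|b_u|+\int_0^u(u-s)^{\nu-1}\E|b_s|\dd s+v(u)\E|M_u|.
\end{equation}
The bound on $S$ gives $\E|M_t|\le2\int_0^t\E|g_u|\dd u+C_\Lambda\omega(\eta)$. By \eqref{eq:g} and Gr\"onwall's lemma, $\E|M_t|\lesssim\int_0^t\E|b_s|\dd s+C_\Lambda\omega(\eta)$. We insert this and \eqref{eq:g} into the bound on $Z$. Since $K*t^{\nu-1}\lesssim t^{-\alpha}$ and $K*v$ is bounded, \eqref{eq:stab} follows.

(ii) Let $\tau_n$ be the first time at which a continuous adapted process dominating $|b|+|\theta|$ is at least $n$, with $\inf\emptyset=\infty$. The process $I(b\1_{[0,\tau_n)},\theta\1_{[0,\tau_n)})$ agrees with $Z$ up to time $\tau_n$. Because $\xi\ge\xi_*$, it satisfies the hypotheses of (i) with $\eta=0$ and some $\Lambda=\Lambda_n$. As $C$ does not depend on $\Lambda$, Fatou's lemma gives the claim.
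\end{proof}

We shall repeatedly use the following consequence of the Cauchy--Schwarz and Gr\"onwall inequalities. For bounded measurable $f,w\ge0$ and a constant $a\ge0$,
\begin{equation}\label{eq:Gr}
f(t)\lesssim a+\int_0^t(t-s)^{-\alpha}\big(f(s)+w(s)\big)\dd s\ \text{ on }[0,T]\quad\Longrightarrow\quad f(t)^2\lesssim a^2+\int_0^tw(s)^2\dd s.
\end{equation}

\begin{lemma}\label{lem:SVE}
Theorem~\ref{thm:wp} holds if $\mu$ does not depend on the measure. In this case the law of the solution is determined by the law of $X_0$.
\end{lemma}

\begin{proof}
\textit{Moments.} Let $X$ be a continuous adapted process satisfying the equation, and let $P>1/H$. We multiply by the indicator of an $\mathcal F_0$-event on which $X_0$ is bounded, stop when $|X|$ reaches a large level, and apply \eqref{eq:max} and Gr\"onwall's lemma. Removing the stopping gives
\begin{equation}\label{eq:mom}
\E\big[\|X\|_T^P\,\big|\,\mathcal F_0\big]\lesssim(1+|X_0|)^P.
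\end{equation}
The coefficients enter the constant only through their linear growth bound. By Jensen's inequality, \eqref{eq:mom} holds for all $P\ge1$.

\textit{Uniqueness.} Apply Lemma~\ref{lem:stab}(ii) to each coordinate of the difference of two solutions, sum over the coordinates and use \eqref{eq:Gr}.

\textit{Existence.} By splitting $\Omega$ into the events $\{n-1\le|X_0|<n\}$, we may assume that $X_0$ is bounded. Let $\sigma^n_j$ be the mollification of $\sigma_j$ in space at scale $1/n$. These functions are Lipschitz continuous, satisfy Assumption~\ref{ass:C} uniformly in $n$, and $|\sigma_j^n-\sigma_j|\lesssim n^{-\xi}$. Picard iteration, based on \eqref{eq:max}, yields solutions $X^n$ for the coefficients $(\mu,\sigma^n)$. They satisfy \eqref{eq:mom} uniformly in $n$.

Let $n'\ge n\ge32$, $Z:=X^n-X^{n'}$ and $\tau:=\inf\{t:|X^n_t|\vee|X^{n'}_t|\ge R\}$. After the integrands are multiplied by $\1_{[0,\tau)}$, Lemma~\ref{lem:stab}(i) applies to each coordinate of $Z$, with $\eta=1/n$ and with $\Lambda$ depending on $R$ but not on $n,n'$. Together with \eqref{eq:Gr}, this gives $\E[|Z_t|\1_{\{t<\tau\}}]\le C_R\,\omega(1/n)$. By \eqref{eq:mom}, $\E[|Z_t|\1_{\{\tau\le t\}}]\lesssim1/R$. So $(X^n)$ is a Cauchy sequence in $L^1(\Omega\times[0,T])$. By \eqref{eq:mom} it is Cauchy in every $L^P(\Omega\times[0,T])$, and then by \eqref{eq:max} in $L^P(\Omega;C([0,T];\R^d))$. Again by \eqref{eq:max}, the limit solves the equation.

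This solution was obtained from $(X_0,B)$ by Picard iteration and limits in probability. This proves the statements on its adaptedness and its law.
\end{proof}

\section{Well-posedness: Proof of Theorems~\ref{thm:wp} and~\ref{thm:iff}}\label{sec:wp}

\begin{proof}[Proof of Theorem~\ref{thm:wp}]
For $\rho$ in the complete metric space $C([0,T];\mathcal P_1(\R^d))$, let $X^\rho$ be the solution provided by Lemma~\ref{lem:SVE} for the drift $\mu(t,x,\rho_t)$. Put $\Phi(\rho)_t:=\mathcal L(X_t^\rho)$. Since $X^\rho$ is continuous and $\E\|X^\rho\|_T<\infty$, the map $\Phi$ sends this space into itself. Lemma~\ref{lem:stab}(ii), applied to each coordinate, gives
\begin{equation}\label{eq:contr}
\E|X_t^\rho-X_t^{\tilde\rho}|\lesssim\int_0^t(t-s)^{-\alpha}\big(\E|X_s^\rho-X_s^{\tilde\rho}|+W_1(\rho_s,\tilde\rho_s)\big)\dd s.
\end{equation}
By \eqref{eq:Gr}, $W_1(\Phi(\rho)_t,\Phi(\tilde\rho)_t)^2\lesssim\int_0^tW_1(\rho_s,\tilde\rho_s)^2\dd s$. Hence some iterate of $\Phi$ is a contraction, and $\Phi$ has a fixed point $\rho$. The process $X^\rho$ solves \eqref{eq:MF} and has the stated properties by Lemma~\ref{lem:SVE}.

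Any two solutions $X,\tilde X$ satisfy the analogue of \eqref{eq:contr}, with their own laws in place of $\rho,\tilde\rho$. As $W_1(\mathcal L(X_s),\mathcal L(\tilde X_s))\le\E|X_s-\tilde X_s|$, they coincide by \eqref{eq:Gr}.
\end{proof}

We record two elementary martingale bounds. Let $\cN$ be a continuous martingale on $[0,t]$ with $\cN_0=0$, let $\lambda>0$, and let $\tau\le t$ be a stopping time with $\|\cN\|_\tau\le\lambda$. Doob's inequality and optional stopping give
\begin{equation}\label{eq:weak}
\P(\|\cN\|_t\ge\lambda)\le\lambda^{-1}\E|\cN_t|,\qquad\E\langle\cN\rangle_\tau=\E[\cN_\tau^2]\le\lambda\,\E|\cN_t|.
\end{equation}
In particular, $\P(\langle\cN\rangle_t>\lambda^2)\le2\lambda^{-1}\E|\cN_t|$.

\begin{proof}[Proof of Theorem~\ref{thm:iff}]
By Theorem~\ref{thm:wp} and Remark~\ref{rem:K}(b), (ii) implies (i). We show that (i) fails whenever (ii) does.

\medskip
\textit{Case (a): $\xi<\xi_*$.} For $\alpha=0$, the equation $\mathrm dX_t=|X_t|^\xi\dd B_t$, $X_0=0$, has a non-zero weak solution besides $X\equiv0$, see \cite{Gir62}. For $\alpha\in(0,\frac12)$, $\xi\in(0,\xi_*)$ and $b,c>0$, \cite[Theorem~1.1]{XZ26} provides a stochastic basis on which
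\begin{equation*}
Y_t=bt^{1-\alpha}+c\int_0^t(t-s)^{-\alpha}Y_s^\xi\dd B_s,\qquad t\ge0,
\end{equation*}
has two non-negative continuous solutions, with locally bounded moments, which differ with positive probability. For $\xi\geq\frac12$ this is also \cite[Theorem~1.1]{Hub26b}. After rescaling time, which only changes $b$ and $c$, they differ on $[0,T]$. Subtracting $bt^{1-\alpha}$ gives two solutions of \eqref{eq:MF} with $\mu=0$ and $\sigma(t,x)=c|x+bt^{1-\alpha}|^\xi$, whatever the value of $\beta$.

\medskip
\textit{Case (b): $\xi\ge\xi_*$ and $\beta>\alpha$.} By scaling we may take $T=1$. As in \cite{BNP26}, the aim is a solution whose first moment is large enough to sustain the perturbation which creates it. Here the perturbation is a rapidly oscillating drift. We use the bound
\begin{equation}\label{eq:osc}
\sup_{0\le a\le b}\Big|\int_a^bx^{-\gamma}e^{\mathrm izx}\dd x\Big|\lesssim z^{\gamma-1},\qquad z>0,\ \gamma\in[0,1),
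\end{equation}
which follows by splitting the integral at $x=1/z$ and integrating by parts.

\textit{Step 1: Construction.} Choose $k,l\in\N$ with $k(\beta-\alpha)>2$ and $l-k-1>\xi(l+1)$. For $n\ge1$ let
\begin{equation*}
J_n:=(2^{-n},2^{1-n}],\qquad\psi_n(t):=\sin(2\pi2^{kn}t)\1_{J_n}(t),\qquad\lambda_n:=2^{(1-l+k(1-\beta))n}.
\end{equation*}
The function $f:=\sum_{n\geq1}2^{-ln}\psi_n$ is Lipschitz continuous with $f(0)=0$. Thus $f=t^{-\beta}*h$ for $h:=L_\beta*f'$, and \eqref{eq:osc} gives
\begin{equation}\label{eq:h}
|h(t)|\lesssim\sum_{j\ge n}2^{-lj}2^{k(1-\beta)j}\lesssim\lambda_n,\qquad t\in J_n.
\end{equation}
Also $f=t^{-\alpha}*(L_\alpha*f')$, and $L_\alpha*f'$ is bounded. So Lemma~\ref{lem:SVE} provides a solution, with moments of all orders, of
\begin{equation*}
X_t=f(t)+\int_0^t(t-s)^{-\alpha}|X_s|^\xi\dd B_s.
\end{equation*}

\textit{Step 2:} We show that $Q_n:=\int_0^{2^{1-n}}|X_s|^{2\xi}\dd s$ satisfies $\P(Q_n\le\lambda_n^2)\to0$. By the stochastic Fubini theorem,
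\begin{equation*}
\int_0^1\psi_n(t)X_t\dd t=2^{-(l+1)n-1}+\int_0^{2^{1-n}}\Psi_n(s)|X_s|^\xi\dd B_s,\qquad\Psi_n(s):=\int_s^1(t-s)^{-\alpha}\psi_n(t)\dd t,
\end{equation*}
and $|\Psi_n|\lesssim2^{-k(1-\alpha)n}$ by \eqref{eq:osc}. Consider the event $\{Q_n\le\lambda_n^2\}$. There, by H\"older's inequality and the choice of $l$, the left-hand side has modulus at most $\lambda_n^{1/\xi}=o(2^{-(l+1)n})$. For large $n$, the stochastic integral therefore has modulus at least $2^{-(l+1)n-2}$ on this event, while its quadratic variation is $\lesssim2^{-2k(1-\alpha)n}\lambda_n^2$. The inequality $\P(|\cN_t|\ge x,\langle\cN\rangle_t\le y)\le y/x^2$ yields
\begin{equation*}
\P(Q_n\le\lambda_n^2)\lesssim2^{2(l+1)n}\,2^{-2k(1-\alpha)n}\lambda_n^2=2^{(4-2k(\beta-\alpha))n}\to0.
\end{equation*}

\textit{Step 3: Conclusion.} Choose $n_0$ such that $\P(Q_n>\lambda_n^2)\ge\frac12$ for $n\ge n_0$. Let $n\ge n_0$ and $t\in[2^{1-n},1]$. The martingale $\cN:=\int_0^\cdot(t-s)^{-\alpha}|X_s|^\xi\dd B_s$ on $[0,t]$ satisfies $\langle\cN\rangle_t\ge Q_n$ and $\cN_t=X_t-\E X_t$. By the consequence of \eqref{eq:weak} noted above,
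\begin{equation*}
\E|X_t|\ge\tfrac12\E|\cN_t|\ge\lambda_n/8.
\end{equation*}
For every $n\ge1$ and $t\in J_n$ we thus have $\E|X_t|\ge\lambda_{(n+1)\vee n_0}/8\gtrsim\lambda_n$. By \eqref{eq:h} there is a constant $C$ with $|h(t)|\le C\,\E|X_t|$ on $[0,1]$. The coefficients
\begin{equation*}
\mu(t,x,\rho):=\operatorname{sgn}(h(t))\min\Big\{|h(t)|,\,C\int_\R|y|\,\rho(\mathrm dy)\Big\},\qquad\sigma(t,x):=|x|^\xi
\end{equation*}
satisfy Assumption~\ref{ass:C}, and $\mu(t,X_t,\mathcal L(X_t))=h(t)$. Hence both $X$ and the zero process solve \eqref{eq:MF} with $X_0=0$, and their laws differ.
\end{proof}

\section{Propagation of chaos: Proof of Theorem~\ref{thm:poc}}\label{sec:poc}

The following lemma turns $L^1$-bounds at fixed times into bounds on the supremum. We keep the assumptions and notation of Section~\ref{sec:SVE} and note that
\begin{equation}\label{eq:q}
q=1+\frac{\alpha(1-\xi)}H,\qquad2q=2\xi+\frac{1-\xi}H.
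\end{equation}

\begin{lemma}\label{lem:sup}
Let $Z=I(b,\theta)$ with admissible $b,\theta$ and $|\theta|\lesssim|Z|^\xi+|Z|$, and let $D:=I(b,0)$. Suppose that $M$ is a martingale and that $\E|M_T|+\sup_{t\le T}\E|Z_t|\lesssim\varepsilon$ for some $\varepsilon\in(0,1]$. Then, for $r\ge1$ and $t\le T$,
\begin{equation*}
\E\|Z\|_t^r\lesssim\Gamma_r(\varepsilon)+\E\|D\|_t^r+\int_0^t\E|Z_s|^r\dd s.
\end{equation*}
\end{lemma}

\begin{proof}
Fix $P>\max\{r,1/H\}$ and let $V:=I(0,\theta)$. For $a>0$ put
\begin{equation*}
\tau_a:=\inf\{s:|Z_s|\ge a\}\wedge t,\qquad E_a:=\{\|Z\|_t\ge a,\ \|D\|_t\le a/2\}.
\end{equation*}
On $E_a$ we have $|V_{\tau_a}|\ge a/2$. Since $\E\|Z\|_t^r\lesssim\E\|D\|_t^r+\int_0^\infty a^{r-1}\P(E_a)\dd a$, it remains to bound this integral.

For $a\ge1$, \eqref{eq:max} and $\xi P\ge1$ give
\begin{equation*}
\P(E_a)\lesssim a^{-P}\int_0^t\E\big[|Z_s|+|Z_s|^P\1_{\{|Z_s|\le a\}}\big]\dd s.
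\end{equation*}
Hence $\int_1^\infty a^{r-1}\P(E_a)\dd a\lesssim\varepsilon+\int_0^t\E|Z_s|^r\dd s$.

For $a<1$, let $h:=Ta^{(1-\xi)/H}$ and $V_s^h:=\int_{(s-h)^+}^sK(s-u)\dd M_u$. By \eqref{eq:rep}, integration by parts on $[0,(s-h)^+]$ and \eqref{eq:q},
\begin{equation*}
|V_s-V_s^h|\le\big(2K(h)+\|K*v\|_T\big)\|M\|_s\le C_1a^{1-q}\|M\|_s.
\end{equation*}
Put $\lambda:=a^q/(4C_1)$ and $\tau:=\tau_a\wedge\inf\{s:|M_s|\ge\lambda\}$. On $E_a\cap\{\|M\|_t<\lambda\}$ we have $|V_\tau^h|\ge a/4$. Before $\tau$ we have $|a_\sigma\theta|^P\lesssim a^{\xi(P-2)}|a_\sigma\theta|^2$. We apply Lemma~\ref{lem:max} to $\vartheta=a_\sigma\theta\1_{[0,\tau)}$, and then use \eqref{eq:weak} and \eqref{eq:q}:
\begin{align*}
\P(E_a)&\lesssim\P(\|M\|_t\ge\lambda)+a^{-P}h^{HP-1}a^{\xi(P-2)}\E\langle M\rangle_\tau\\
&\lesssim\varepsilon\lambda^{-1}+a^{-2\xi-(1-\xi)/H}\lambda\varepsilon\lesssim\varepsilon a^{-q}.
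\end{align*}
Finally, $\int_0^1a^{r-1}\min\{1,\varepsilon a^{-q}\}\dd a\lesssim\Gamma_r(\varepsilon)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poc}]
\textit{Step 1: Well-posedness.} We have $W_1(\frac1N\sum_j\delta_{x_j},\frac1N\sum_j\delta_{y_j})\le\frac1N\sum_j|x_j-y_j|$. So \eqref{eq:PS} is an ordinary SVE in $\R^{Nd}$ whose coefficients satisfy Assumption~\ref{ass:C}. By Lemma~\ref{lem:SVE} it is well-posed, and $\E\|X^{N,i}\|_T^p<\infty$. By the construction in Section~\ref{sec:wp}, the processes $\bar X^i$ are i.i.d.\ with $\E\|\bar X^i\|_T^p<\infty$. From now on, all constants are independent of $N$.

\textit{Step 2: The sampling error.} Let $w_s:=W_1(\frac1N\sum_{j=1}^N\delta_{\bar X_s^j},\rho_s)$. By \cite[Theorem~1]{FG15}, if a law on $\R^d$ has a finite $p$-th moment $m_p$ with $p>2$, then its expected $W_1$-distance to the empirical measure of $N$ independent samples is at most $C(d,p)m_p^{1/p}\varepsilon_N$. Hence $\sup_s\E w_s\lesssim\varepsilon_N$.

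Following \cite{Yur74}, we reveal $\bar X_s^1,\dots,\bar X_s^N$ one at a time. This writes $w_s-\E w_s$ as a sum of $N$ martingale differences, the $j$-th of which is bounded in modulus by $N^{-1}(|\bar X_s^j|+\E|\bar X_s^j|)$. Burkholder's inequality gives $\E|w_s-\E w_s|^p\lesssim N^{-p/2}$. Therefore
\begin{equation}\label{eq:w}
\sup_{s\le T}\E[w_s^p]\lesssim\varepsilon_N^p.
\end{equation}

\textit{Step 3: Proof of \eqref{eq:pointwise}.} Let $Z^i:=X^{N,i}-\bar X^i$. Then
\begin{equation}\label{eq:W1}
W_1(\rho_s^N,\rho_s)\le\frac1N\sum_{j=1}^N|Z_s^j|+w_s.
\end{equation}
Each coordinate of $Z^i$ has the form $I(b,\theta)$ required in Lemma~\ref{lem:stab}(ii), with $B^i$ in place of $B$ and $|b_s|\lesssim|Z_s^i|+W_1(\rho^N_s,\rho_s)$. Thus $f(t):=\max_i\E|Z_t^i|$ satisfies $f(t)\lesssim\varepsilon_N+\int_0^t(t-s)^{-\alpha}f(s)\dd s$. Now \eqref{eq:Gr} and \eqref{eq:W1} prove \eqref{eq:pointwise}. A second application of Lemma~\ref{lem:stab}(ii) gives $\E|M_T|\lesssim\varepsilon_N$ for the process $M$ belonging to any coordinate of any $Z^i$. By Step~1, these processes are martingales.

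\textit{Step 4: Proof of \eqref{eq:pathwise}.} Let $D^i$ be the drift part of $Z^i$. The convolution of $t^{-\alpha}$ with a non-negative, non-decreasing function is non-decreasing. Together with \eqref{eq:W1} and H\"older's inequality, this gives
\begin{equation*}
\|D^i\|_t\lesssim\int_0^t(t-s)^{-\alpha}\Big(\|Z^i\|_s+\frac1N\sum_{j=1}^N\|Z^j\|_s\Big)\dd s+\Big(\int_0^Tw_s^p\dd s\Big)^{1/p}.
\end{equation*}
For $r\in[1,p]$, the function $F(t):=\max_i\E\|Z^i\|_t^r$ is bounded. By Lemma~\ref{lem:sup}, Jensen's inequality and \eqref{eq:w},
\begin{equation*}
F(t)\lesssim\Gamma_r(\varepsilon_N)+\varepsilon_N^r+\int_0^t(t-s)^{-\alpha}F(s)\dd s.
\end{equation*}
Since $\varepsilon_N^r\lesssim\Gamma_r(\varepsilon_N)$, the claim follows from \eqref{eq:Gr}.
\end{proof}

\section{Optimality of the rates: Proof of Theorem~\ref{thm:rate}}\label{sec:rate}

We first determine how a solution started at a zero of $\sigma$ responds to a small constant drift.

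\begin{lemma}\label{lem:lower}
Let $\xi\in[\xi_*,1)$. For $\kappa\in[0,1]$ let $Y=Y^\kappa$ be the solution of
\begin{equation*}
Y_t=\int_0^t(t-s)^{-\alpha}\big(\kappa\dd s+(Y_s^+)^\xi\dd B_s\big).
\end{equation*}
Then $Y\ge0$ and $\E Y_t=\kappa t^{1-\alpha}/(1-\alpha)$. Moreover, for $r\ge1$ and all sufficiently small $\kappa>0$, we have $\E\|Y\|_T^r\gtrsim\Gamma_r(\kappa)$.
\end{lemma}

\begin{proof}
The formula for $\E Y_t$ holds because $Y$ has moments of all orders. Proposition~\ref{prop:L1}, localized as in Lemma~\ref{lem:stab}(ii), gives $\E|Y_t|\le\kappa t^{1-\alpha}/(1-\alpha)=\E Y_t$. So $Y\ge0$.

Let $S_t:=\kappa t+\int_0^tY_s^\xi\dd B_s$. By the stochastic Fubini theorem, $S=L_\alpha*Y$. In particular $S\ge0$ and $\int_0^tS_s\dd s\lesssim\int_0^tY_s\dd s$. For $0<\kappa\le\lambda\le1$ put
\begin{equation*}
\tau:=\inf\{t:S_t\ge\lambda\}\wedge T,\qquad A:=\{S_\tau=\lambda\}.
\end{equation*}
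Optional stopping gives $\E S_{t\wedge\tau}=\kappa\,\E[t\wedge\tau]\le\kappa T$.

\textit{Step 1:} There is $\lambda_0>0$ such that $\P(A)\gtrsim\kappa/\lambda$ for $\kappa\le\lambda\le\lambda_0$. We apply It\^o's formula to $(S+\kappa)^{3-2\xi}$ and drop the non-negative first-order drift term:
\begin{equation*}
\E\int_0^\tau(S_s+\kappa)^{1-2\xi}Y_s^{2\xi}\dd s\lesssim\E\big[(S_\tau+\kappa)^{3-2\xi}\big]\lesssim\lambda^{2-2\xi}\kappa.
\end{equation*}
Since $2\xi\ge1$, we have $Y_s\le z+z^{1-2\xi}Y_s^{2\xi}$ for all $z>0$. We take $z=\gamma(S_s+\kappa)$ with $\gamma:=\lambda^{(1-\xi)/\xi}$ and find
\begin{equation*}
\E\int_0^\tau S_s\dd s\lesssim\E\int_0^\tau Y_s\dd s\lesssim\gamma\kappa+\gamma^{1-2\xi}\lambda^{2-2\xi}\kappa=2\gamma\kappa.
\end{equation*}
As $\tau=T$ outside $A$, it follows that
\begin{equation*}
\frac{\kappa T^2}2\big(1-\P(A)\big)\le\int_0^T\E S_{t\wedge\tau}\dd t\le C\gamma\kappa+\lambda T\,\P(A).
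\end{equation*}
For small $\lambda$ we have $C\gamma\le T^2/4$, and the claim follows.

\textit{Step 2:} By It\^o's formula, $\E\int_0^\tau Y_s^{2\xi}\dd s\le\E[S_\tau^2]\le\lambda\kappa T$. Markov's inequality and Step~1 show that, for a sufficiently large constant $C'$, the event
\begin{equation*}
A':=A\cap\Big\{\int_0^\tau Y_s^{2\xi}\dd s\le C'\lambda^2\Big\}
\end{equation*}
still has probability $\gtrsim\kappa/\lambda$. We claim that $\|Y\|_T\gtrsim\lambda^{1/q}$ on $A'$. For $\alpha=0$ this is clear, as $Y=S$ and $q=1$. For $\alpha>0$ we split the convolution at distance $h>0$ from $\tau$ and use H\"older's inequality, noting that $\alpha<1/(2\xi)<1$. On $A'$ this gives
\begin{equation*}
\lambda=(L_\alpha*Y)(\tau)\lesssim h^\alpha\|Y\|_T+h^{\alpha-1/(2\xi)}\lambda^{1/\xi}.
\end{equation*}
The choice $h=\lambda^2\|Y\|_T^{-2\xi}$ yields $\lambda^{1-2\alpha}\lesssim\|Y\|_T^{1-2\alpha\xi}$, as claimed.

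Thus there is $c>0$ such that, for $\kappa\le\lambda_0$, we have $\P(\|Y\|_T\ge c\lambda^{1/q})\gtrsim\min\{1,\kappa/\lambda\}$ for all $\lambda\in(0,\lambda_0]$. Here the range $\lambda<\kappa$ follows by monotonicity. Consequently,
\begin{equation*}
\E\|Y\|_T^r\gtrsim\int_0^{\lambda_0}\lambda^{r/q-1}\min\{1,\kappa/\lambda\}\dd\lambda\gtrsim\Gamma_r(\kappa).\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
Let $\chi(y):=\max\{-1,\min\{1,1+2y\}\}$ and $\mu(t,x,\rho):=|\int\chi\dd\rho|$. Let $X_0^i$ take the values $0$ and $x_*:=-1-T^{1-\alpha}/(1-\alpha)$ with probability $\frac12$ each. Both coefficients vanish along the constant process $X_0^i$, so $\bar X^i\equiv X_0^i$.

Put $\kappa_N:=|\frac1N\sum_{j=1}^N\chi(X_0^j)|\in[0,1]$. This random variable is $\mathcal F_0$-measurable and takes finitely many values. If $X_0^i=x_*$, set $X_t^{N,i}:=x_*+\kappa_Nt^{1-\alpha}/(1-\alpha)$, which is at most $-1$. If $X_0^i=0$, let $X^{N,i}$ be the non-negative process $Y^{\kappa_N}$ of Lemma~\ref{lem:lower}, driven by $B^i$. Then $\chi(X_t^{N,i})=\chi(X_0^i)$ for all $i$ and $t$, so the drift equals $\kappa_N$ at all times. Hence these processes form the unique solution of \eqref{eq:PS}.

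By the central limit theorem, the probability of the event
\begin{equation*}
\{X_0^1=0,\ N^{-1/2}\le\kappa_N\le2N^{-1/2}\}
\end{equation*}
converges to a positive limit. On this event $X^{N,1}-\bar X^1=Y^{\kappa_N}$. Conditioning on $\mathcal F_0$ and applying Lemma~\ref{lem:lower} proves both lower bounds.
\end{proof}

\end{document}
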